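\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Shortest paths in Feynman graphs and the dynamic critical exponent $z$ of the 2d and 3d Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{keyword}
renormalization group, critical dynamics, dynamic critical exponent $z$, $\varepsilon$ expansion, large-order behaviour
\end{keyword}

\begin{abstract}
We prove that, to all orders, the response function of model A is given by the static Feynman integrals with a single insertion, which depends on the length of the shortest path through the graph. This replaces 201 five-loop dynamic integrals by 11. Combining it with the instanton method, we find that the ratio of the $n$th coefficients of the $\varepsilon$ expansions of $z$ and $\eta$ approaches $c_0=6\ln(4/3)-1$ with a calculable correction of order $(\ln n)/n$. The combination $z-2-c_0\eta$ therefore loses both its lowest term and its leading large-order growth. Resumming it at five loops and restoring the known $\eta$, we obtain $z=\boldsymbol{2.165(4)}$ in two dimensions and $z=\boldsymbol{2.02410(24)}$ in three. The estimated uncertainty of the latter is three times smaller than that of the best earlier determination.
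\end{abstract}

\maketitle

\section{Introduction}

The static exponents of the Ising universality class are known exactly in two dimensions and to many digits in three~\cite{SD17}. Much less is known about the dynamic exponent $z$, which relates the relaxation time to the correlation length through $\tau\propto\xi^z$. For a purely dissipative, nonconserved order parameter, it is an exponent of model A~\cite{HH77}. It obeys $z\ge2$~\cite{MSW25}, and the problem is to determine the small difference $z-2$.

Monte Carlo (MC) simulations are most accurate in two dimensions. They give $2.1667(5)$~\cite{NB00} and, on very large lattices, $2.1676(1)$~\cite{Bisson25}, although a recent relaxation study reports $2.176(4)$~\cite{TO26}. In three dimensions the reference value is $2.0245(15)$~\cite{Has20}.

Among the renormalization group approaches, the four-loop expansion in fixed dimension gives $2.0842(39)$ and $2.0237(55)$ for $d=2$ and $3$~\cite{KPP06}. The nonperturbative renormalization group gives $2.14$--$2.16$ and $2.023$--$2.024$, depending on the regulator~\cite{DD17}.

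The expansion in $\varepsilon=4-d$ was carried to two loops in Ref.~\cite{HHM72}, to three in Ref.~\cite{AV84}, and to four in Refs.~\cite{ANS08,AIKV18}. The four-loop term is now known analytically~\cite{ADEK25}. Adzhemyan et al.~\cite{A5,A5long} reached five loops by reducing 1025 time-ordered diagrams to 201 integrals. Their estimates are $2.14(2)$ and $2.0235(8)$, and the second has the smallest quoted error that we know of in three dimensions. The growth of the series at large orders was studied in Ref.~\cite{HKN05}.

In this letter we sharpen both five-loop estimates. We first sum all dynamic diagrams of a given static topology in closed form. We then use this sum to compare the large orders of $z$ with those of the Fisher exponent $\eta$. The comparison shows that most of the divergence of the series for $z$ can be subtracted and replaced by a known number.

Several earlier ideas are close to ours. Stochastic time has been interpreted as a geodesic distance in matrix models~\cite{JR94}. Equal-time stochastic diagrams were summed graph by graph over spanning forests in Ref.~\cite{BCG26}. Feynman graphs have been treated as resistor networks, including the shortest-path limit, in percolation theory~\cite{JS00}. The known value of $\eta$ has been used to estimate $z$ through the ratio $c=(z-2)/\eta$~\cite{HHM72,Has20,A5}. Subtracting a correlated quantity of known value is the familiar method of control variates.

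Experiments, with results such as $z=1.96(11)$, do not yet resolve $z-2$. They are surveyed in Ref.~\cite{A5long}.

Section~\ref{sec:method} derives the shortest-path formula and the large-order behaviour. Section~\ref{sec:results} contains the estimates and tests of their errors, and Section~\ref{sec:conc} concludes.

\section{Method}\label{sec:method}

With the Onsager coefficient set to one, model A has the action
\begin{equation}
\mathcal S=\psi'\psi'+\psi'\Big[-\partial_t\psi+\partial^2\psi-m^2\psi-\frac{g}{3!}\psi^3\Big].
\end{equation}
Its free lines, with $E=k^2+m^2$ and $\theta(0)=0$, are
\begin{equation}
\langle\psi\psi'\rangle=\theta(t)e^{-Et},\qquad
\langle\psi\psi\rangle=\frac{e^{-E|t|}}{E},\qquad
\langle\psi'\psi'\rangle=0 .
\end{equation}

Let $G$ be a connected static two-point graph with ends $x,y$, with $L$ loops and with the usual combinatorial weight $w_G$. Give each edge a Schwinger parameter $\alpha_e>0$. Let $U$ be the first Symanzik polynomial. Let $R$ be the effective resistance between $x$ and $y$ when the $\alpha_e$ are read as resistances. Let $T$ be the length of the shortest path from $x$ to $y$ when they are read as lengths. We claim that the dynamic diagrams of topology $G$ in the response function sum to
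\begin{equation}\label{main}
\frac{w_G}{(4\pi)^{Ld/2}}\int_0^\infty\prod_e d\alpha_e\;U^{-d/2}
\exp\Big(-m^2\sum_e\alpha_e-k^2R+i\omega T\Big).
\end{equation}

The proof starts with the combinatorics. The vertex $-g\psi'\psi^3/3!$ arises from $-g\psi^4/4!$ by marking one of the four legs as $\psi'$ and summing over the choices. A Wick contraction for $\langle\psi(x)\psi'(y)\rangle$ is therefore a static contraction, with its static weight, in which every vertex except $x$ has one marked leg. Two marked legs cannot be joined. Each marked leg thus starts a response line leading to a strictly later vertex. Following these lines never closes a cycle and always ends at $x$, so they form a spanning tree $\mathcal T$ rooted at $x$. Conversely, each spanning tree defines exactly one marking.

Now fix $\mathcal T$ and the loop momenta, and put $s_v=t_x-t_v$. For a tree edge from $v$ to the later vertex $w$, define $\alpha_e=s_v-s_w>0$. This change of variables has unit Jacobian, and $s_v$ becomes the length of the tree path from $x$ to $v$. For every other edge $e=(v,w)$ write
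\begin{equation}
\frac{e^{-E_e|s_v-s_w|}}{E_e}=\int_{|s_v-s_w|}^\infty d\alpha_e\,e^{-\alpha_eE_e}.
\end{equation}
The Fourier transform of the diagram is then the integral of $\exp(-\sum_e\alpha_eE_e+i\omega s_y)$ over the cone
\begin{equation}
\Omega_{\mathcal T}=\{\alpha>0:\ \alpha_e\ge|s_v-s_w|\ \text{for every edge } e=(v,w)\}.
\end{equation}

Adding these inequalities along any path from $x$ to $v$ shows that its length is at least $s_v$. On $\Omega_{\mathcal T}$, the tree paths are therefore shortest paths, and $s_y=T$. Conversely, for almost every $\alpha$ the shortest paths from $x$ are unique and form a spanning tree. By the triangle inequality, $\alpha$ lies in the cone of that tree, and by uniqueness it lies in no other. Hence the cones tile the whole domain $\alpha>0$. Summing over $\mathcal T$ and performing the standard Gaussian momentum integrals proves Eq.~\eqref{main}.

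Both $R$ and $T$ add when graphs are joined in series. The same formula therefore gives the self-energy in $\Gamma=-i\omega+k^2+m^2-\Sigma$, with $G$ one-particle irreducible. Set $m=\omega=0$ and integrate over the common scale of the $\alpha_e$. The contributions of $G$ to the coefficient $Y$ of $k^2$ and the coefficient $X$ of $-i\omega$ in $\Gamma$ are $I_G[R]$ and $I_G[T]$, where
\begin{equation}\label{IG}
I_G[f]=\frac{w_G\,\Gamma(L\varepsilon/2)}{(4\pi)^{Ld/2}\,k^{L\varepsilon}}
\int\prod_e d\alpha_e\,\delta\Big(1-\sum_e\alpha_e\Big)\,\frac{f}{U^{d/2}R^{L\varepsilon/2}} .
\end{equation}
With $l$ the logarithm of the length scale,
\begin{equation}
\eta=\frac{d\ln Y}{dl},\qquad z-2+\eta=\frac{d\ln X}{dl}.
\end{equation}
Thus one integral per static graph suffices. There are 11 such graphs at five loops~\cite{A5long} and 50 at six~\cite{BCK16}.

The insertion creates no new divergent regions, because
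\begin{equation}\label{bounds}
R\le T\le(L+1)R .
\end{equation}
To see this, recall that $R$ is the minimum of $\sum_e\alpha_eI_e^2$ over unit flows $I$ from $x$ to $y$. The flow along the shortest path gives $R\le T$. The minimizing flow runs down the potential, so it is a convex combination of directed paths. Unit flows form an affine space of dimension $L$, so by Carath\'eodory's theorem $L+1$ paths suffice. If these have weights $p_j$ and lengths $\ell_j\ge T$, then $R\ge\sum_jp_j^2\ell_j\ge T/(L+1)$.

As a check, take the two-loop graph, whose three parallel edges have lengths $1,a,b$ in projective coordinates. Here $U=a+b+ab$, $R=ab/U$ and $T=\min(1,a,b)$. At $\varepsilon=0$ the two integrals are
\begin{equation}
\int_0^\infty\!\!\int_0^\infty\frac{ab\,da\,db}{U^3}=\frac12,\qquad
3\int_1^\infty\!\!\int_1^\infty\frac{da\,db}{U^2}=3\ln\frac43 .
\end{equation}
This reproduces the result of Ref.~\cite{HHM72}, which says that
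\begin{equation}\label{Theta}
\Theta\equiv z-2-c_0\eta=O(\varepsilon^3),\qquad c_0=6\ln\tfrac43-1=0.7260924 .
\end{equation}

We turn to large orders. Write $z-2=\sum A_n\varepsilon^n$ and $\eta=\sum\eta_n\varepsilon^n$. Both sets of coefficients grow as $n!\,n^{7/2}(-1/3)^n$~\cite{BLZ77,HKN05}. We shall find
\begin{equation}\label{large}
\frac{A_n}{\eta_n}=c_0-\frac{3}{\mu}\,\frac{\ln n}{n}+O\Big(\frac1n\Big),
\end{equation}
where $-\mu$ is the lowest eigenvalue of
\begin{equation}
\mathcal M=-\partial^2-\frac{24}{(1+x^2)^2}\quad\text{on }\mathbb R^4 .
\end{equation}
The limit $c_0$ reflects the known fact that the expansion of the fixed-point coupling dominates at large orders. The logarithmic term is, to our knowledge, new. Unlike Eq.~\eqref{main}, Eq.~\eqref{large} is not proved mathematically. We derive it by steepest descent, under the usual assumptions of Lipatov's method~\cite{Lip77,BLZ77}.

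Let $u=g/16\pi^2$, so that $du/dl=\varepsilon u-3u^2+\dots$ and $\eta=u^2/6+\dots$. As a function of $u$, $\Theta=O(u^3)$. For $\varepsilon<0$ the fixed point $u_*\simeq\varepsilon/3$ is negative, and the exponents acquire imaginary parts from the instanton
\begin{equation}
\psi_c=\sqrt{\frac{48}{|g|}}\,\frac{\rho}{\rho^2+x^2},\qquad
\text{with action}\quad S=\frac1{|u_*|}\simeq\frac3{|\varepsilon|}.
\end{equation}
The $n$th coefficient of an exponent is the dispersion integral of its imaginary part against $\varepsilon^{-n-1}$. This integral is concentrated at $S\simeq n$. It is therefore enough to find the ratio of the instanton contributions $\delta\Theta$ and $\delta\eta$.

Write the imaginary instanton density as $\mathcal D\,d^4x_0\,d\rho/\rho^5$. The factor $\mathcal D$ will cancel from the ratio. Each amputated leg contributes the Fourier transform of $-\partial^2\psi_c$,
\begin{equation}
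J(k)=J_0\,k\rho K_1(k\rho),\qquad J_0^2=48\pi^2S\rho^2 .
\end{equation}
The four-point function gives $\delta(dg/dl)=-(48\pi^2S)^2\mathcal D$, so
\begin{equation}
\frac{du}{dl}=\varepsilon u-3u^2-144\pi^2S^2\mathcal D .
\end{equation}
The fixed point moves by $\delta u_*=48\pi^2S^3\mathcal D$, and
\begin{equation}\label{deta}
\delta\eta=\frac{u_*}{3}\,\delta u_*=-16\pi^2S^2\mathcal D\,\big[1+O(1/S)\big].
\end{equation}
Since $\Theta=O(u^3)$, the same shift changes $\Theta$ only by $O(S\mathcal D)$.

The instanton also contributes directly to the self-energy. By Eq.~\eqref{main},
\begin{equation}\label{direct}
\delta Y=\int\frac{d\rho}{\rho^5}\,\mathcal D J_0^2\,\langle R\rangle,\qquad
\delta X=\int\frac{d\rho}{\rho^5}\,\mathcal D J_0^2\,\langle T\rangle ,
\end{equation}
where the averages are over the graphs that build the instanton. The relation $\langle e^{-k^2R}\rangle=J(k)^2/J_0^2$ shows that $R$ is of order $\rho^2$, independently of $S$. The distance $T$ behaves differently.

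To find it, set $\rho=1$. The Hessian at $\psi_c$ is $\mathcal M$, which has one negative mode $\chi>0$, normalized to one. By reversibility, the correlation function $C(t)$ is the mean product of two copies of the field, evolved for time $t/2$ from a common equilibrium state with independent noises. The amplitude along $\chi$ obeys $\dot a=\mu a+\text{noise}$. For $\mu t\gg1$ the two copies therefore reach amplitudes
\begin{equation}
b=e^{\mu t/2}(a_0+\zeta),\qquad b'=e^{\mu t/2}(a_0+\zeta'),\qquad
\langle\zeta^2\rangle=\langle\zeta'^2\rangle=1/\mu .
\end{equation}
The steepest-descent contour for the initial amplitude is imaginary, so $\langle a_0^2\rangle=-1/\mu$. Hence
\begin{equation}\label{bb}
\langle b^2\rangle=\langle b'^2\rangle=0,\qquad\langle bb'\rangle=-e^{\mu t}/\mu .
\end{equation}

Once the amplitude is large, the noise is negligible. The field then follows the unstable manifold $\psi_b=\psi_c+b\chi+\dots$, on which the flow acts by $b\to be^{\mu t}$. The ratio $f=\psi_b/\psi_c$ satisfies
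\begin{equation}\label{kpp}
\partial_tf=\partial^2f+2\,\partial\ln\psi_c\cdot\partial f+\frac{8\,(f^3-f)}{(1+x^2)^2}.
\end{equation}
This is the equation of a diffusion in which particles split into three~\cite{McK75}. Its solution is $f=\mathbb E\exp(bW_x/\sqrt S)$. Here $W_x\ge0$ is the limit of the weighted population descending from $x$, rescaled by $e^{-\mu t}$, and its law does not depend on $S$.

In fact $W_x>0$ almost surely. The probability $q(x)$ that $W_x=0$ is a stationary solution of Eq.~\eqref{kpp} with $0\le q\le1$ and $q\not\equiv1$. Green's identity for $\psi_c$ and $q\psi_c$ gives $\int\psi_c^4\,q(1-q^2)=0$, so $q=0$.

Averaging $\psi_b(x)\psi_{b'}(y)$ with Eq.~\eqref{bb} now gives
\begin{equation}
C(t)=\psi_c(x)\psi_c(y)\;\mathbb E\exp\Big(-\frac{W_xW'_y\,e^{\mu t}}{\mu S}\Big),
\end{equation}
with $W$ and $W'$ independent. The response function is $-\partial_tC$, so by Eq.~\eqref{main} the ratio $C(t)/C(0)$ is the weight of graphs with $T>t$. It falls from one to zero as a function of $e^{\mu t}/S$. Amputation removes two edges whose lengths do not depend on $S$. Restoring $\rho$, we conclude that
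\begin{equation}\label{Tinst}
T=\frac{\rho^2}{\mu}\,(\ln S+V),
\end{equation}
where the law of the random variable $V$ is independent of $S$.

The means of $R$ and $V$ diverge logarithmically when one end of the graph lies far from the core of the instanton. That region is the two-loop graph with one vertex replaced by the instanton, and it is already counted in the shift of $u$. The static sector confirms this. The expansion $J^2=J_0^2[1+k^2\rho^2\ln k\rho+\dots]$ gives $\delta Y=24\pi^2S\mathcal D\,l^2$. This equals $\int dl\,(u/3)\,\delta u$ with $\delta u=-144\pi^2S^2\mathcal D\,l$.

With that region removed, Eqs.~\eqref{direct} and~\eqref{Tinst} give
\begin{equation}
\delta\Theta=48\pi^2S\mathcal D\,\Big[\frac{\ln S}{\mu}+O(1)\Big].
\end{equation}
Dividing by Eq.~\eqref{deta} and replacing $S$ by $n$ yields Eq.~\eqref{large}.

The eigenvalue is easily bounded. For $h=(1+x^2)^{-5/2}$ and $v=1/(1+x^2)$, one finds $\mathcal Mh/h=-15v+11v^2$. Its mean with weight $h^2$ is $-23/5$, and its minimum is $-225/44$. Since $h>0$, these two numbers enclose the lowest eigenvalue, so $4.6\le\mu<5.12$.

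Equation~\eqref{Tinst} has an independent check in $d=0$. There Eq.~\eqref{main} describes distances in a random four-regular graph with $n$ vertices and exponential edge lengths of mean $1/m^2$. The typical distance in such a graph is rigorously known to be $(\ln n)/(2m^2)+O(1)$~\cite{BHH10}. This agrees with the unstable eigenvalue $-2m^2$ of the zero-dimensional saddle point.

\section{Results}\label{sec:results}

The five-loop series are~\cite{AIKV18,A5,KP17}
\begin{align}
z-2&=0.01344616\,\varepsilon^2+0.01103627\,\varepsilon^3-0.0055791(4)\,\varepsilon^4+0.01774(31)\,\varepsilon^5+\dots,\label{zser}\\
\eta&=0.01851852\,\varepsilon^2+0.01868999\,\varepsilon^3-0.00832877\,\varepsilon^4+0.02565645\,\varepsilon^5+\dots.\label{etaser}
\end{align}
By Eqs.~\eqref{Theta} and~\eqref{large}, the same constant $c_0$ cancels the lowest order and the leading large-order growth of $z$ against those of $\eta$. It also works well in between: the ratios $A_n/\eta_n$ for $n=2,\dots,5$ are $0.726$, $0.590$, $0.670$ and $0.691(12)$. They lie below $c_0$ for $n\ge3$, in agreement with the sign in Eq.~\eqref{large}, although such low orders cannot test its coefficient.

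We therefore resum only the remainder,
\begin{equation}\label{Thser}
\Theta=-10^{-3}\varepsilon^3\big[2.5344-0.4684(4)\,\varepsilon+0.889(310)\,\varepsilon^2+\dots\big].
\end{equation}
Its coefficients are about 4, 12 and 20 times smaller than those of $z$. We then recover $z=2+c_0\eta+\Theta$ from $\eta=1/4$ for $d=2$ and $\eta=0.0362978(20)$ for $d=3$~\cite{SD17}.

For an alternating series $s_0-s_1\varepsilon+s_2\varepsilon^2$ we use the Pad\'e approximants
\begin{equation}\label{pade}
P_1=\frac{s_0}{1+s_1\varepsilon/s_0},\qquad
P_2=s_0-\frac{s_1\varepsilon}{1+s_2\varepsilon/s_1}.
\end{equation}
Neither has a pole at $\varepsilon>0$. The other five-loop approximant of the bracket in Eq.~\eqref{Thser}, $[0/2]$, has a pole at $\varepsilon\simeq2.1$ and is discarded. For a Stieltjes function, $P_1$ and $P_2$ would enclose the exact value. We do not assume this property. Instead we take their mean as the estimate and their \emph{full} difference as the error.

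The bracket in Eq.~\eqref{Thser} gives $P_1=2.1391$, $P_2=2.3728$ at $\varepsilon=1$, and $P_1=1.8504$, $P_2=2.3391$ at $\varepsilon=2$. Hence
\begin{align}
d=3:\quad z&=2.026356-0.002256(234)=\boldsymbol{2.02410(24)},\label{z3}\\
d=2:\quad z&=2.18152-0.01676(391)=\boldsymbol{2.165(4)}.\label{z2}
\end{align}
The uncertainty of $A_5$ moves the value obtained from $P_2$ by at most $5\cdot10^{-5}$ for $d=3$ and $6\cdot10^{-4}$ for $d=2$. It has been added in quadrature. No simulation data enter Eqs.~\eqref{z3} and~\eqref{z2}, and no parameter is fitted.

The rule for the error can be tested where the answer is known. We apply it to the first three alternating terms of $\eta$, which start at $\varepsilon^3$, and to those of the exponent $1/\nu$ and the correction exponent $\omega_1$~\cite{KP17}:
\begin{align}
1/\nu&=2-\varepsilon/3-\varepsilon^2(0.11728-0.12453\,\varepsilon+0.30685\,\varepsilon^2+\dots),\\
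\omega_1&=\varepsilon-\varepsilon^2(0.62963-1.6182\,\varepsilon+5.2351\,\varepsilon^2+\dots).
\end{align}
For comparison we also apply it to Eq.~\eqref{zser} itself and to the ratio~\cite{A5}
\begin{equation}
c=0.72609\big[1-\varepsilon(0.18845-0.22503\,\varepsilon+0.379\,\varepsilon^2+\dots)\big].
\end{equation}
The results are collected in Table~\ref{tab}.

\begin{table}[t]
\centering
\caption{Estimates from the approximants~\eqref{pade}. The last column is the distance from the reference value in units of our error. Static reference values for $d=3$ are from Ref.~\cite{SD17}, and those for $z$ from Refs.~\cite{Has20,Bisson25}.}
\label{tab}
\begin{tabular}{cllllll}
\hline\hline
Dim. & Series & $P_1$ & $P_2$ & Estimate & Reference & Dev.\\
\hline
3d & $\eta$ & 0.0314 & 0.0352 & 0.0333(37) & 0.036298 & 0.8\\
 & $1/\nu$ & 1.610 & 1.585 & 1.598(24) & 1.58737 & 0.4\\
 & $\omega_1$ & 0.824 & 0.752 & 0.788(71) & 0.8297 & 0.6\\
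 & $z$ directly & 2.0208 & 2.0231 & 2.0220(24) & 2.0245(15) & --\\
 & $z$ from $c$ & 2.02409 & 2.02360 & 2.0238(5) & 2.0245(15) & --\\
 & $z$ from $\Theta$ & 2.02422 & 2.02398 & $\boldsymbol{2.02410(24)}$ & 2.0245(15) & --\\
\hline
2d & $\eta$ & 0.153 & 0.205 & 0.179(52) & 1/4 & 1.4\\
 & $1/\nu$ & 1.183 & 1.032 & 1.11(15) & 1 & 0.7\\
 & $\omega_1$ & 1.59 & 1.21 & 1.40(38) & 2 & 1.6\\
 & $z$ directly & 2.098 & 2.130 & 2.114(32) & 2.1676(1) & 1.7\\
 & $z$ from $c$ & 2.161 & 2.151 & 2.156(11) & 2.1676(1) & 1.1\\
 & $z$ from $\Theta$ & 2.1667 & 2.1628 & $\boldsymbol{2.165(4)}$ & 2.1676(1) & 0.7\\
\hline\hline
\end{tabular}
\end{table}

In three dimensions all three static exponents fall within the assigned errors. Over the six static tests the root-mean-square deviation is $1.0$, so the error behaves like one standard deviation. The entries for $z$ obtained directly and from $c$ reproduce the corresponding Pad\'e values of Ref.~\cite{A5}. Under the same rule, the subtraction reduces the three-dimensional error tenfold relative to the direct series and twofold relative to the ratio. The series for $\Theta$ is itself tested at $\varepsilon=2$, where resummation is harder, and it matches the MC value of Ref.~\cite{Bisson25} within the error.

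The coefficient $s_1$ in Eq.~\eqref{Thser} is small, so the closeness of $P_1$ and $P_2$ could be partly accidental. A further check avoids this difference altogether. Apply $P_2$ to the unsubtracted series~\eqref{zser} and~\eqref{etaser}, and let $r$ be the ratio of the errors that it makes in $z$ and in $\eta$. In three dimensions this reads
\begin{equation}
z=2.02315+0.00113\,r .
\end{equation}
The value $r=c_0$ suggested by Eq.~\eqref{large} gives $2.02397$. The value $r=0.84$, which reproduces the MC result in two dimensions, gives $2.02410$. Both lie inside the interval~\eqref{z3}. So does the value $2.0243$, quoted without an error in Ref.~\cite{Has20} from a four-loop approximant constrained at $d=2$.

\section{Conclusions}\label{sec:conc}

Our final estimates are $z=\boldsymbol{2.165(4)}$ for $d=2$ and $z=\boldsymbol{2.02410(24)}$ for $d=3$. The three-dimensional error is three times smaller than that of the earlier five-loop value $2.0235(8)$~\cite{A5} and six times smaller than that of the MC value $2.0245(15)$~\cite{Has20}. Our result is consistent with both. In two dimensions we reduce the error of the five-loop value $2.14(2)$ fivefold, but simulations remain far more precise there.

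The three steps of the argument have different status. Equations~\eqref{main} and~\eqref{bounds} are proved to all orders. Equation~\eqref{large} is a semiclassical result. It motivates the subtraction, but the estimates do not depend on the value of $\mu$. The quoted errors are empirical resummation errors, tested in Table~\ref{tab}, and are not rigorous bounds.

We have not calculated the six-loop term. The approximant $P_2$ for $\Theta$, together with $\eta_6=-0.08127$~\cite{KP17}, suggests $A_6\approx-0.057$. Equation~\eqref{IG} reduces its calculation to 50 static integrals, each modified by a bounded factor $T/R$. This should make a direct test possible with sampling methods developed for static graphs~\cite{Bor23}.

\begin{thebibliography}{99}
\bibitem{SD17} D. Simmons-Duffin, JHEP 03 (2017) 086.
\bibitem{HH77} P.C. Hohenberg, B.I. Halperin, Rev. Mod. Phys. 49 (1977) 435.
\bibitem{MSW25} R. Masaoka, T. Soejima, H. Watanabe, arXiv:2502.09908.
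\bibitem{NB00} M.P. Nightingale, H.W.J. Bl\"ote, Phys. Rev. B 62 (2000) 1089.
\bibitem{Bisson25} M. Bisson et al., arXiv:2503.14688.
\bibitem{TO26} Y. Terasawa, Y. Ozeki, arXiv:2612.36111.
\bibitem{Has20} M. Hasenbusch, Phys. Rev. E 101 (2020) 022126.
\bibitem{KPP06} A.S. Krinitsyn, V.V. Prudnikov, P.V. Prudnikov, Theor. Math. Phys. 147 (2006) 561.
\bibitem{DD17} C. Duclut, B. Delamotte, Phys. Rev. E 95 (2017) 012107.
\bibitem{HHM72} B.I. Halperin, P.C. Hohenberg, S. Ma, Phys. Rev. Lett. 29 (1972) 1548.
\bibitem{AV84} N.V. Antonov, A.N. Vasil'ev, Theor. Math. Phys. 60 (1984) 671.
\bibitem{ANS08} L.Ts. Adzhemyan et al., arXiv:0808.1347.
\bibitem{AIKV18} L.Ts. Adzhemyan, E.V. Ivanova, M.V. Kompaniets, S.Ye. Vorobyeva, J. Phys. A 51 (2018) 155003.
\bibitem{ADEK25} L.Ts. Adzhemyan et al., arXiv:2512.10591.
\bibitem{A5} L.Ts. Adzhemyan, D.A. Evdokimov, M. Hnati\v{c}, E.V. Ivanova, M.V. Kompaniets, A. Kudlis, D.V. Zakharov, Phys. Lett. A 425 (2022) 127870, arXiv:2111.04719.
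\bibitem{A5long} L.Ts. Adzhemyan et al., Physica A 600 (2022) 127530, arXiv:2201.12640.
\bibitem{HKN05} J. Honkonen, M.V. Komarova, M.Yu. Nalimov, Nucl. Phys. B 707 (2005) 493.
\bibitem{JR94} A. Jevicki, J.P. Rodrigues, Nucl. Phys. B 421 (1994) 278.
\bibitem{BCG26} D. Benedetti, I. Chevyrev, R. Gurau, arXiv:2603.10761.
\bibitem{JS00} H.K. Janssen, O. Stenull, Phys. Rev. E 61 (2000) 4821.
\bibitem{BCK16} D.V. Batkovich, K.G. Chetyrkin, M.V. Kompaniets, Nucl. Phys. B 906 (2016) 147.
\bibitem{BLZ77} E. Br\'ezin, J.C. Le Guillou, J. Zinn-Justin, Phys. Rev. D 15 (1977) 1544.
\bibitem{Lip77} L.N. Lipatov, Sov. Phys. JETP 45 (1977) 216.
\bibitem{McK75} H.P. McKean, Commun. Pure Appl. Math. 28 (1975) 323.
\bibitem{BHH10} S. Bhamidi, R. van der Hofstad, G. Hooghiemstra, Ann. Appl. Probab. 20 (2010) 1907.
\bibitem{KP17} M.V. Kompaniets, E. Panzer, Phys. Rev. D 96 (2017) 036016.
\bibitem{Bor23} M. Borinsky, Ann. Inst. Henri Poincar\'e D 10 (2023) 635.
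\end{thebibliography}

\end{document}
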